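\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath,enumerate,tikz}
\usepackage[colorlinks]{hyperref}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\dist}{dist}
\newcommand{\Q}{\mathbf Q}
\newcommand{\Z}{\mathbf Z}
\newcommand{\C}{\mathbf C}
\newcommand{\F}{\mathbf F}
\newcommand{\T}{\mathbf T}
\newcommand{\Qbar}{\overline{\Q}}
\newcommand{\gp}{\mathfrak p}
\newcommand{\gm}{\mathfrak m}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cN}{\mathcal N}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cY}{\mathcal Y}

\theoremstyle{plain}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem{thm}{Theorem}[section]
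\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}

\title[The gonality of a Shimura quotient of genus $16$]{The gonality of Demb\'el\'e's Shimura curve quotient of genus $16$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $C$ be the Atkin-Lehner quotient of the Shimura curve of level one over $\Q(\zeta_{32})^+$ whose discriminant is the prime above $2$. This curve has genus $16$ and descends to $\Q$. Demb\'el\'e stated that it is hyperelliptic over $\Q$, and that the field of $2$-torsion of its Jacobian is the Harbater field $N$. We show that both statements are false, and we replace them with exact ones. The gonality of $C$ over $\Q$ is $16$, the largest possible for a curve of genus $16$ with a rational point. Over $\Qbar$, the curve has no non-trivial automorphism and its gonality is at least $7$. It has only finitely many points of degree at most $15$. The field of $2$-torsion of its Jacobian is an elementary abelian extension of $N$ of degree $2^{24}$.
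\end{abstract}

\maketitle

\section{\bf Introduction}

Let $F=\Q(\zeta_{32})^+$, and let $\gp$ be its prime above $2$. Let $D$ be a quaternion algebra over $F$ of discriminant $\gp$ which is split at exactly one real place. A maximal order in $D$ gives a Shimura curve $X_0^D(1)$ of genus $40$, with an Atkin-Lehner involution $w_D$. This paper is about the quotient $C=X_0^D(1)/\langle w_D\rangle$, which has genus $16$, and its Jacobian $J$. The main theorem of Demb\'el\'e \cite[Theorem A]{dem} states that $C$ is hyperelliptic over $\Q$. We show that this is not so, and we determine the gonality of $C$ over $\Q$, that is, the least degree of a non-constant function in $\Q(C)$ (Theorems~\ref{thm:aut}, \ref{thm:Q} and~\ref{thm:geom}, and Corollary~\ref{cor:descent}).

\begin{thmA}
The curve $C$ has no non-trivial automorphism over $\Qbar$. It has a unique model over $\Q$, and this model has a rational point.
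\begin{enumerate}[(i)]
\item The gonality of $C$ over $\Q$ is exactly $16$. The same holds over every number field in which some prime above $2$ has odd ramification index, and so over every number field of odd degree.
\item The gonality of $C$ over $\Qbar$ is at least $7$.
\end{enumerate}
\end{thmA}

A curve of genus $16$ with a rational point has gonality at most $16$, so $C$ is as far from being hyperelliptic over $\Q$ as it could be. Over $\Qbar$, the general upper bound is $9$. We have not been able to decide between $7$, $8$ and $9$.

The error in \cite{dem} is in the proof of Theorem 5.9. There, an elliptic element of order $2$ is made to act by $t\mapsto -t$ on a local parameter of $C$. It acts in this way on $X_0^D(1)$, but trivially on the quotient $C$, where the local parameter is $t^2$. The failure of hyperellipticity can also be seen from the spectral method of Abramovich \cite{abr}, although we have not found this noted anywhere. The orbifold $C$ has area $2\pi\cdot 1455/32$, and the bound $\lambda_1\ge 3/16$ of \cite{gj} shows that its gonality is at least $4365/2048>2$. Even Selberg's conjectural bound $\lambda_1\geq 1/4$ would only give gonality at least $3$. The hyperellipticity of $C$ is used in the proof of \cite[Theorem 1.1]{qiu}, on triple product $L$-functions. We make no claim about the statement of that theorem.

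Our proof is $2$-adic. Bounding the gonality of a curve by means of its dual graph is a standard method, see Baker \cite{bak} and Cornelissen, Kato and Kool \cite{ckk}, but by itself it cannot give more than the geometric gonality. The additional ingredient here is that $C$ becomes semistable only over a wildly ramified extension of $\Q_2$. We compare the fixed loci of the ramification groups on the dual graph and on the Berkovich line. This forces a function defined over $\Q_2$ to have even slopes on certain edges. The graph was computed by machine in \cite{dem} and, in another context, by Ingalls, Jordan, Keeton, Logan and Zaytman \cite{ijklz}. We need its Galois action as well, so we derive what we use from the list of its vertex weights.

A hyperelliptic curve over $\Q$ has infinitely many quadratic points. For $C$ we have the following (Theorem~\ref{thm:points}).

\begin{thmB}
The curve $C$ has finitely many closed points of degree at most $15$ over $\Q$, and infinitely many of degree $16$.
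\end{thmB}

Let $N$ be the Harbater field \cite{har}. It is Galois over $\Q$ with group $F_{17}=\Z/17\Z\rtimes(\Z/17\Z)^\times$, and $2$ is the only prime which ramifies in it. In \cite[Theorem B]{dem}, the equality $\Q(J[2])=N$ is deduced from hyperellipticity. The correct statement is as follows (Theorem~\ref{thm:torsion}).

\begin{thmC}
The field $\Q(J[2])$ contains $N$, and
$$\Gal(\Q(J[2])/N)\simeq \mathfrak{sl}_2(\F_{16})\times\mathfrak{sl}_2(\F_{16})\simeq(\Z/2\Z)^{24}.$$
\end{thmC}

Demb\'el\'e's description of the residual representations of the simple factors of $J$ is not affected, and we use it in the proofs of Theorems B and C.

Section~\ref{sec:background} contains the background, including what we take from \cite{dem}. In Section~\ref{sec:graph}, we describe the dual graph and its Galois action. Section~\ref{sec:aut} deals with automorphisms and descent, and Section~\ref{sec:gon} with the gonality. In Section~\ref{sec:torsion}, we prove Theorems B and C.

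\section{\bf Background}\label{sec:background}

\subsection{The field $F$}
Let $\zeta=\zeta_{32}$ and $\pi=\zeta+\zeta^{-1}$. The element $\pi$ has norm $2$ and generates $\gp$. We normalise the valuation $v$ of $\C_2$ by $v(\pi)=1$, so that $v(2)=8$. The group $G=\Gal(F/\Q)$ is cyclic of order $8$, generated by $\sigma:\pi\mapsto\zeta^5+\zeta^{-5}$. We put $\tau=\sigma^4$, so that $\tau\pi=-\pi$. The fixed fields of $\tau$ and $\sigma^2$ are $F'=\Q(\zeta_{16})^+$ and $F''=\Q(\sqrt2)$. The fields $F$, $F'$ and $F''$ have narrow class number one, and $\Q(\zeta)$ has class number one.

\begin{lem}\label{lem:ram}
Let $k/\Q_2$ be a finite extension with odd ramification index $e$, so that $\Gal(kF/k)=G$. For $\lambda\in kF$, we have $v(\tau\lambda-\lambda)\ge v(\lambda)+8$ and
$$v(\sigma^2\lambda-\lambda)\ge v(\sigma\lambda-\lambda)+2,\qquad v(\tau\lambda-\lambda)\ge v(\sigma^2\lambda-\lambda)+4.$$
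\end{lem}

\begin{proof}
The elements $\sigma\pi-\pi$, $\sigma^2\pi-\pi$ and $\tau\pi-\pi$ have valuations $3$, $5$ and $9$. The valuations of $1,\pi,\ldots,\pi^7$ are distinct modulo $v(k^\times)=\frac8e\Z$. Expanding in this basis, we see that the operators $\sigma\pm1$, $\sigma^2\pm1$ and $\tau-1$ raise valuations by at least $2$, $4$ and $8$ respectively. Now factor $\sigma^2-1$ and $\sigma^4-1$.
\end{proof}

\subsection{The $2$-adic uniformisation}
Let $B_0=\left(\frac{-1,-1}{\Q}\right)$, with its basis $1,i,j,ij$, and let $B=B_0\otimes F$. Let $R=\Z[\pi,1/2]$, and let $\Lambda$ be the $R$-span of this basis. It is a maximal $R$-order. We put $\Gamma=\Aut_R(\Lambda)=\Lambda^\times/R^\times$. We use one or two primes for the same objects over $F'$ or $F''$. The algebras $B$, $B'$ and $B''$ are totally definite and split at all finite places. By strong approximation, each has a single conjugacy class of maximal orders once $2$ is inverted (see \cite[Chap.~28]{voi}).

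Let $Z/\Q_2$ be the conic attached to $B_0$. It is a projective line over $\Q_2(\sqrt2)$, and we fix a coordinate $u$ on it over that field. On a Berkovich line with a given coordinate, $[\lambda;r]$ denotes the point attached to the disc $\{v(\,\cdot-\lambda)\ge r\}$. The Bruhat-Tits tree $\cT$ consists of the points $[\mu;r]$ with $\mu\in F_\gp$, in the coordinate $u$. It is trivalent, with edges of length $1$. It contains the trivalent trees $\cT'$ and $\cT''$ of $F'$ and $F''$, whose edges have length $2$ and $4$. Writing $\mu=\mu_0+\mu_1\pi$ with $\mu_0,\mu_1$ fixed by $\tau$, we find
\begin{equation}\label{eq:dist}
\dist([\mu;r],\cT')=\max\{0,\;r+8-v(\tau\mu-\mu)\}.
\end{equation}

The group $\Gamma\rtimes G$ acts on $\cT$, and semilinearly on $\Omega=Z_{F_\gp}^{\rm an}\setminus Z(F_\gp)$. So the Mumford curve $\Gamma\backslash\Omega$ over $F_\gp$ descends to a curve $\cC$ over $\Q_2$. By the theorem of \v{C}erednik and Drinfel'd, $C$ and $\cC$ are isomorphic over $\Qbar_2$ (see \cite{bz} and \cite[\S4]{dem}).

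Let $\cQ=\Gamma\backslash\cT$. An edge which is inverted by $\Gamma$ gives a \emph{half-edge} of $\cQ$. The \emph{weight} of a point of $\cT$, or of its image, is the order of its stabiliser in $\Gamma$. By \cite[\S3]{kur}, the dual graph $\Sigma$ of the stable model of $\cC$ over $F_\gp$ is obtained from $\cQ$ as follows. We give each edge a length equal to its weight, we remove the half-edges and the hanging trees, and we forget the vertices of valency $2$. We view $\Sigma$ as the skeleton of $\Gamma\backslash\Omega$.

\subsection{Results taken from Demb\'el\'e's paper}
Let $\T\subset\End_F(J)$ be generated by the Hecke operators at the odd primes. We write $D_n$ for the dihedral group of order $2n$.

\begin{prop}[Demb\'el\'e]\label{prop:dem}\
\begin{enumerate}[(i)]
\item The curve $C$ has signature $(16;2^{17},3^9,32^1)$.
\item The graph $\cQ$ has $58$ vertices. Their weights are $32$, $24$, $16$, $8^2$, $4^3$, $3^4$, $2^6$, $1^{40}$, where the exponents are multiplicities.
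\item The algebra $\T\otimes\Q$ is a product of four quartic fields. The ring $\T$ has two maximal ideals $\gm$ above $2$. For each of them, $\T/\gm=\F_{16}$ and $\T_\gm$ has rank $8$ over $\Z_2$. The representation $\bar\rho_\gm:\Gal(\Qbar/F)\to\GL_2(\F_{16})$ is absolutely irreducible with image $D_{17}$. It cuts out $N$, which is the Hilbert class field of $F(\sqrt{-2-\pi})$.
\end{enumerate}
\end{prop}

\begin{proof}
Part (i) is \cite[Theorem 5.1]{dem}, and (ii) is the class set computed in the proof of \cite[Lemma 5.3]{dem}. For (iii), see \cite[\S\S5.3 and 6.1]{dem}, in particular Proposition 6.3, together with Proposition 6.5 and the second proof of Theorem 6.4 of that paper. None of these uses hyperellipticity.
\end{proof}

\subsection{Periods}\label{subsec:periods}
By Manin and Drinfel'd \cite{md}, the Jacobian of $\cC$ over $F_\gp$ is $\Hom(H_1(\Sigma),\mathbf G_m)/H_1(\Sigma)$, for a canonical pairing
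$$q:H_1(\Sigma)\times H_1(\Sigma)\to F_\gp^\times.$$
We call its values \emph{periods}. If $c$ is a simple cycle, then $v(q(c,c))$ is the length of $c$. If $c$ and $c'$ are disjoint simple cycles, then $q(c,c')$ is a convergent product of cross-ratios of fixed points of elements of the Schottky group. The factors are indexed by double cosets. Equivalently, they are indexed by the reduced paths from $c$ to $c'$ whose first edge is not in $c$ and whose last edge is not in $c'$. The factor $\kappa$ attached to a path of length $n$ is the cross-ratio of the ends of two geodesics at distance $n$, so $v(\kappa-1)=n$.

\subsection{Maps to trees}\label{subsec:trees}
Let $k$ be as in Lemma~\ref{lem:ram}, and let $\cS$ be the tree of all $[\lambda;r]$ with $\lambda\in kF$. Let $f\in k(\cC)$ have degree $d\ge1$. Restricting $f$ to $\Sigma$ and retracting to $\cS$ gives a $G$-equivariant piecewise linear map $\phi:\Sigma\to\cS$. For $t\in\cS$, let $E_t$ be the retraction to $\Sigma$ of the fibre of $f$ above $t$, taken over $\C_2$ and with multiplicities. It is an effective divisor of degree $d$, and $E_{\sigma t}=\sigma E_t$.

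Fix $t_0\in\cS$. For $\xi\in\Sigma$, let $\psi_t(\xi)$ be the distance from $t_0$ to the projection of $\phi(\xi)$ on the segment $[t_0,t]$. The function $\psi_t$ has integer slopes. Let $\partial\psi_t(\xi)$ be the sum of its outgoing slopes at $\xi$. The slope formula \cite[\S5]{bpr} gives
\begin{equation}\label{eq:slope}
\partial\psi_t(\xi)=E_{t_0}(\xi)-E_t(\xi)\le E_{t_0}(\xi).
\end{equation}

\section{\bf The dual graph and its Galois action}\label{sec:graph}

\subsection{The vertices of even weight}
This part of $\cQ$ comes from the amalgam $S_4*_{D_4}D_{32}\subset\Gamma$ studied in \cite{rs,ijklz}. The group $S_4$ acts by signed permutations of $i,j,ij$, and commutes with $G$. In this subsection we use a stereographic coordinate $w$ on $Z$ over $\Q_2(\zeta)$. In it, conjugation by $i$ is $w\mapsto-w$, and the elements of order $4$ of $S_4$ have axes $\{0,\infty\}$, $\{\pm1\}$ and $\{\pm\zeta_4\}$. The group $D_n$ generated by $w\mapsto\zeta_nw$ and $w\mapsto1/w$ lies in $\Gamma$, $\Gamma'$, $\Gamma''$ for $n=32$, $16$, $8$ respectively. We put $o_r=[1;r]$.

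An element of order $n=2,4,8,16,32$ fixes exactly the points at distance at most $v(\zeta_n-1)=8,4,2,1,\frac12$ from its axis. So $o_4$ is the only fixed point of $S_4$. Since a finite group acting on a tree has a fixed point, we get
$$[o_2,o_4]\subset\cT'',\qquad [o_1,o_4]\subset\cT',\qquad [o_{1/2},o_4]\subset\cT.$$
The group $S_4$ permutes three directions at $o_4$ through $S_3$, so $o_4$ is a vertex of all three trees. At $o_2$, the group $D_8$ interchanges the two edges which lead away from $o_1$. At $o_1$, the group $D_{16}$ interchanges the two edges which lead away from $o_{1/2}$. Finally, $D_{32}$ inverts the edge with midpoint $o_{1/2}$. In particular, $\cT'=\Gamma'\cdot[o_1,o_4]$.

Let $\cB$ be the branch of $\cT$ which leaves $\cT'$ through the third edge at $o_3$. Its points have the form $[w;r]$ with $v(w-1)=3<r$. We call $r$ the \emph{level}. For the seven non-trivial $\gamma\in D_4$, the values of $v(\gamma w-w)$ are $4,4,4,4,6,6,8$. This gives the following table for the action of $D_4$ on the vertices of $\cB$.
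$$\begin{array}{l|cccccccc}
\text{level}&4&5&6&7&8&9&10&11\\\hline
\text{order of the stabiliser}&8&4&4&2&2&1&1&1\\
\text{number of orbits}&1&1&2&2&4&4&8&16
\end{array}$$

\begin{lem}\label{lem:even}
The vertices $o_1,\ldots,o_4$ and the ten $D_4$-orbits of vertices of level at most $8$ map bijectively to the vertices of $\cQ$ of even weight. Their stabilisers in $\Gamma$ are $D_{16}$, $D_8$, $D_4$, $S_4$ and the subgroups of $D_4$ in the table.
\end{lem}

\begin{proof}
An involution which fixes a vertex has reduced norm of even valuation. Totally positive units of $F$ are squares, so it is represented by a square root of $-1$ in $\Lambda$. As $\Z[\zeta,1/2]$ is principal, Eichler's theory of embeddings shows that it is conjugate in $\Gamma$ to $w\mapsto-w$. The fixed points of the latter in $\cT$ are those within distance $15/2$ of $o_{1/2}$. They are therefore within distance $5$ of $\Gamma\cdot[o_{1/2},o_4]$. So each vertex of even weight is equivalent to one of the $14$ listed. By Proposition~\ref{prop:dem}(ii), there are exactly $14$ classes of such vertices, and their weights are the orders of the subgroups which we have found.
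\end{proof}

\subsection{Fixed points of the Galois group}

\begin{lem}\label{lem:H1}
Let $H=\langle\tau\rangle$ or $\langle\sigma^2\rangle$. Every complement of $\Gamma$ in $\Gamma\rtimes H$ is conjugate to $H$ under $\Gamma$.
\end{lem}

\begin{proof}
The extension $R/R^H$ is \'etale. So the invariants of a complement in $\Lambda$ form an Azumaya algebra over $R^H$, which is totally definite. The field $F^H$ has even degree and one prime above $2$, so this algebra is a maximal order in $B_0\otimes F^H$. Hence it is isomorphic to $\Lambda^H$. An isomorphism extends to the required element of $\Gamma=\Aut_R(\Lambda)$.
\end{proof}

\begin{lem}\label{lem:fixed}
No point of $\cQ$ of odd weight is fixed by $\sigma^2$. The points of $\cQ$ of odd weight which are fixed by $\tau$ correspond bijectively to the $D_4$-orbits of points of $\cB$ of level in $(8,11]$. They have weight $1$, except possibly for vertices of level $11$ and weight $3$.
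\end{lem}

\begin{proof}
By Sylow's theorem and Lemma~\ref{lem:H1}, a point of odd weight which is fixed by $H$ lifts to a point of $\cT$ which is fixed by $H$. By \eqref{eq:dist} and Lemma~\ref{lem:ram}, the fixed points of $\tau$ in $\cT$ are those within distance $8$ of $\cT'$, and the fixed points of $\sigma^2$ are within distance $4$ of $\cT'$. Up to $\Gamma'$, two branches leave $\cT'$, namely $\cB$ and the branch at $o_1$ through $o_{1/2}$. The second is fixed by $w\mapsto-w$ up to distance $8$ from $\cT'$, and the first up to distance $5$. This proves the first assertion. It also shows that every point of odd weight fixed by $\tau$ comes from a point of $\cB$ of level in $(8,11]$.

Suppose that two such points $\xi,\xi'\in\cB$ have odd weight and that $\gamma\xi=\xi'$ with $\gamma\in\Gamma$. By Sylow's theorem, the involutions $\tau$ and $\gamma\tau\gamma^{-1}$ are conjugate under the stabiliser of $\xi'$ in $\Gamma$. So we can choose $\gamma$ commuting with $\tau$, that is, $\gamma\in\Gamma'$. An element of $\Gamma'$ which carries a point of $\cB$ into $\cB$ fixes $o_3$, so $\gamma\in D_4$.

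Finally, follow a path of $\cB$ from level $8$ to level $11$. Suppose that $\xi$ is the first point after level $8$ with non-trivial stabiliser. This stabiliser acts freely on the orbit of the incoming direction, so it has order $2$ or $3$. If the order is $2$, it commutes with $\tau$ and so lies in $D_4$, contrary to the table. If the order is $3$ and the level is less than $11$, it identifies points of weight $1$ of different levels, contrary to the previous paragraph.
\end{proof}

Let $\cY\subset\cQ$ be the image of $[o_{1/2},o_4]$ and of the points of $\cB$ of level at most $11$. By Lemmas~\ref{lem:even} and~\ref{lem:fixed}, it is a $G$-stable tree with $42$ vertices. Its points of level greater than $8$ have stabiliser $\langle\tau\rangle$ in $G$. So its four vertices of level $9$ form one orbit. The group $G$ permutes the four vertices of $\cQ$ of weight $3$, so $\tau$ fixes them. They therefore form one orbit of vertices of level $11$, and they are leaves of $\cQ$. From each of the other $12$ vertices of level $11$, two edges or half-edges leave $\cY$, and $\tau$ interchanges them.

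The group $G$ acts freely on $\cQ\setminus\cY$, which contains $16$ vertices, all of weight $1$. As $\cQ$ has first Betti number $16$, there are $32$ edges outside $\cY$. So there are $3\cdot16+2\cdot12-2\cdot32=8$ half-edges outside $\cY$, and they form one orbit.

\subsection{Short translations}
To see how these pieces are joined, we study the hyperbolic elements of $\Gamma\rtimes G$.

\begin{lem}\label{lem:short}\
\begin{enumerate}[(i)]
\item If $n$ is odd, no element of $\Gamma\sigma^n$ has translation length $1$, $2$, $3$ or $5$.
\item No element of $\Gamma\tau$ has translation length $1$.
\item Some element of $\Gamma\sigma$ has translation length $4$ and an axis which avoids $\Gamma o_4$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Let $\gamma\sigma^n$ have translation length $m\ge1$, with $\gamma\in\Lambda^\times$. Let $\Phi$ be the operator $\beta\mapsto\gamma\sigma^n(\beta)$ on $B\otimes\Q_2$. Then $\Phi^8$ is left multiplication by an element $\delta\in\Lambda^\times$ of translation length $8m$. Since $\sigma^n(\delta)=\gamma^{-1}\delta\gamma$, the trace and norm of $\delta$ lie in $\Z[1/2]$. After multiplying $\gamma$ by a power of $\pi$, the eigenvalues of $\delta$ are $\nu$ and $2^m/\nu$, with $\nu\in\Z_2^\times$.

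The $\nu$-eigenspace of $\Phi^8$ has dimension $16$ over $\Q_2$. It carries commuting actions of $B_0\otimes\Q_2$, on the right, and of the cyclic algebra $(F_\gp/\Q_2,\sigma^n,\nu)$. The tensor product of these algebras has degree $16$, so it is split. Hence $\nu$ has order $2$ modulo norms from $F_\gp$. The units which are norms are those congruent to $\pm1$ modulo $32$, so $\nu\equiv\pm17\pmod{32}$. The trace of $\delta$ is thus an integer congruent to $\pm(17+2^m)$ modulo $32$. For $m=1,2,3,5$, its absolute value is at least $13,11,7,15$. But its square is less than $2^{m+2}$, as $B$ is definite.

(ii) The square of such an element is represented by some $\delta\in\Lambda^\times$ with trace and norm in $R'$. The CM field $F'(\delta)$ embeds in $B'$, so $R'[\delta]$ embeds in $\Lambda'$. Hence some element of $\Gamma'$ translates a line of $\cT'$ by one edge. This is impossible, since every line of $\cT'$ meets $\Gamma'o_4$, and the neighbours of $o_4$ in $\cT'$ are equivalent to $o_2$.

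(iii) Suppose that $g=\gamma\sigma$ has translation length $4$ and that its axis contains $o_4$. The path from $o_4$ to $go_4$ lies over $o_4,o_3,o_2,o_3,o_4$. So $\gamma\in S_4D_8S_4\subset\Gamma''$, and $g^8=(\gamma\sigma(\gamma))^4$. It is therefore enough to find $g\in\Gamma\sigma$ of translation length $4$ such that $g^8$ is not a fourth power in $\Gamma$.

Let $\gamma_1$ be $w\mapsto\zeta_8w$, let $\gamma_2\in S_4$ have order $3$, and put $\gamma_0=\gamma_1\gamma_2$ and $g_0=\gamma_0\sigma$. As $\sigma$ commutes with $S_4$, it fixes the three neighbours of $o_4$ in $\cT''$. Since $\gamma_1o_4=\gamma_1^{-1}o_4$, the neighbours $g_0o_4$ and $g_0^{-1}o_4$ are distinct. So $g_0$ has translation length $4$. Represent $\gamma_0$ by a unit of $\Lambda''$, and put $\alpha=\gamma_0\sigma(\gamma_0)$. Then $g_0$ fixes $\alpha$, and $g_0^8$ is conjugation by $\alpha^4$. As in (i), we can scale so that $\alpha$ has norm $2$ and odd integral trace. The trace is then $\pm1$. So $\Q(\alpha)=\Q(\sqrt{-7})$, and $\alpha$ has order $4$ in $\F_9^\times/\F_3^\times$ modulo $3$.

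The prime $3$ is inert in $F$, and $g_0$ is a semilinear automorphism of order $8$ of $\Lambda/3\Lambda$. Its invariants form an algebra $\mathrm M_2(\F_3)$ containing $\alpha$. A minimal right ideal of this algebra defines a maximal order $\Lambda_1$, adjacent to $\Lambda$ at $3$, which is stable under $g_0$. It is not normalised by $\alpha^2$, since $\F_3[\alpha^2]=\F_9$. On the other hand, a fourth root of $\alpha^4$ in $B^\times/F^\times$ lies in $F(\alpha)^\times/F^\times$. This group has no element of order $4$, because $\sqrt{-1}\notin F(\sqrt{-7})$. So every such fourth root has square $\alpha^2$, and $g_0^8$ is not a fourth power in $\Aut_R(\Lambda_1)$. We obtain $g$ by transporting $g_0$ through an isomorphism $\Lambda_1\simeq\Lambda$.
\end{proof}

\subsection{The graph}
Let $\cQ^\circ$ consist of the points of $\cQ$ which have level greater than $8$ or lie outside $\cY$. Their stabilisers in $G$ lie in $\langle\tau\rangle$. So $\cQ^\circ/\langle\sigma^2\rangle\to\cQ^\circ/G$ is an unramified double cover. We call a closed walk in $\cQ^\circ/G$ \emph{even} if it lifts to a closed walk in this cover, and \emph{odd} otherwise.

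\begin{prop}\label{prop:graph}
The graph $\cQ^\circ/G$ is the one on the left of Figure~\ref{fig}. It has a vertex $a$ of level $9$, vertices $b,b'$ of level $10$, vertices $x,x',y,z$ of level $11$, and vertices $h,p$ outside $\cY$. Besides the edge from level $8$ to $a$ and a half-edge at $h$, its edges are
$$ab,\ ab',\ by,\ bz,\ b'x,\ b'x',\ xh,\ hp,\ yp,\ zp.$$
The cycle $bypz$ is odd, and the cycle $ab'xhpyb$ is even.
\end{prop}

\begin{figure}[ht]
\begin{tikzpicture}[scale=.85,every node/.style={inner sep=1.5pt}]
\node(a) at (0,0){$a$}; \node(b) at (1,-1){$b$}; \node(c) at (1,1){$b'$};
\node(x) at (2.2,1){$x$}; \node(e) at (2.2,1.8){$x'$};
\node(y) at (2.5,-.4){$y$}; \node(z) at (2.5,-1.6){$z$};
\node(h) at (4,1){$h$}; \node(p) at (4,-1){$p$};
\draw (-.9,0)--(a)--(b)--(y)--(p)--(z)--(b);
\draw (a)--(c)--(x)--(h)--(p); \draw (c)--(e); \draw (h)--(4.6,1);
\begin{scope}[xshift=7cm]
\node(A) at (0,0){$a$}; \node(B) at (1,1){$b$}; \node(P) at (1,-1){$p$};
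\node(A2) at (4.4,0){$\sigma a$}; \node(P2) at (3.4,1){$\sigma p$};
\node(B2) at (3.4,-1){$\sigma b$};
\draw (-1,0)--node[above]{\scriptsize $2$}(A)--(B)--(P)--(A);
\draw (5.5,0)--node[above]{\scriptsize $2$}(A2)--(B2)--(P2)--(A2);
\draw (B)--node[above]{\scriptsize $3$}(P2);
\draw (P)--node[above]{\scriptsize $3$}(B2);
\node at (.65,0){\scriptsize $\Delta$};
\end{scope}
\end{tikzpicture}
\caption{The graph $\cQ^\circ/G$, and the graph $\overline\Sigma$ of Section~\ref{sec:gon}.}\label{fig}
\end{figure}

\begin{proof}
We already know the part which comes from $\cY$, where $x'$ is the vertex of weight $3$. One edge or half-edge leaves $\cY/G$ at each of $x,y,z$. Outside $\cY/G$, there are two trivalent vertices and one half-edge. In this proof, edges have length $1$ and half-edges length $1/2$. A closed walk which turns back only at the end of a half-edge lifts to the axis of an element of $\Gamma\rtimes G$, whose translation length is the length of the walk. If the walk is odd, this element lies in $\Gamma\sigma^n$ with $n$ odd.

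Consider the image in $\cQ/G$ of the axis in Lemma~\ref{lem:short}(iii). It is a closed walk of length $4$. By Lemma~\ref{lem:even}, the image of a geodesic which moves along $[o_{1/2},o_4]$ towards $o_4$ cannot turn back before $o_4$. So the walk does not stay in this segment. Likewise, the image of a geodesic which moves towards higher levels cannot turn back before level $11$. So the walk reaches level $11$ or lies outside $\cY/G$. It is therefore an odd walk in $\cQ^\circ/G$. It contains an odd simple cycle, which has length $4$ by Lemma~\ref{lem:short}(i). This cycle must cross $\cY/G$ between two of $x,y,z$. As $x$ is at distance $4$ from $y$ and $z$ in that tree, the cycle is $bypz$ for one of the two outer vertices $p$. Call the other one $h$.

If the half-edge were at $p$, inserting it in this cycle would give an odd walk of length $5$, contrary to Lemma~\ref{lem:short}(i). Suppose that it were at $x$. Then some $\gamma\in\Gamma$ would invert one of two adjacent edges of $\cB$ which are interchanged by $\tau$. The element $\gamma\tau$ would have translation length $1$, contrary to Lemma~\ref{lem:short}(ii). So the half-edge is at $h$. By connectedness, the other two edges at $h$ go to $x$ and $p$. Finally, exactly one of the cycles $ab'xhpyb$ and $ab'xhpzb$ is even, and we name $y$ and $z$ accordingly.
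\end{proof}

We say that a vertex of $\cQ$ above $a$ has \emph{type} $a$, and so on. The graph $\Sigma$ is trivalent. Its $30$ vertices are the two of level $7$, four of each of the types $a,b,x,y,z$, and eight of type $p$. The two vertices of level $7$ are joined by a \emph{central edge} of length $2+4+4+2=12$. Each is joined to two vertices of type $a$ by edges of length $3$. The edges of types $ax$ and $xp$ have length $2$, and all the others have length $1$.

\section{\bf Automorphisms and descent}\label{sec:aut}

\subsection{Two periods}

\begin{lem}\label{lem:periods}
There is a period of odd valuation, and a period $q_0$ with $v(q_0-1)=1$.
\end{lem}

\begin{proof}
Take a path of type $xhpy$, which has length $3$. Close it up by the path in $\cY$ between its ends, which has even length. This gives a simple cycle of odd length.

Each vertex $p$ of type $p$ lies on a square $(p,y,\tau p,z)$. Since the cycle $bypz$ is odd, the four squares and the four vertices of type $b$ alternate along a single ring. Let $c$ be one of the squares, and let $b_0,b_1$ be its neighbours on the ring. Let $c'$ be a simple cycle which goes from $b_0$ along the ring, away from $c$, to the next vertex of type $b$, and returns to $b_0$ through $\cY$. It meets neither $c$ nor $b_1$. So exactly one path of length $1$ joins $c$ to $c'$, and $q_0=q(c,c')$ is as required by \S\ref{subsec:periods}.
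\end{proof}

\subsection{The automorphism group}
As in \cite{kr,dem}, we study automorphisms through their action on the dual graph.

\begin{thm}\label{thm:aut}
The curve $C$ has no non-trivial automorphism over $\Qbar$.
\end{thm}

\begin{proof}
Let $W$ be the automorphism group of $\cC$ over $\Qbar_2$. It acts faithfully on the stable reduction \cite{dm}. Each component of the latter is a line with three nodes, so $W$ acts faithfully on $\Sigma$. Hence its elements are defined over $F_\gp$, and $G$ normalises $W$ inside the group $\Aut(\Sigma)$ of isometries. Every isometry preserves the central edge. As $\Sigma$ is connected and trivalent, $\Aut(\Sigma)$ is a $2$-group. So, if $W\neq1$, it contains an involution $\iota$ which commutes with $G$.

The vertices of type $p$ are those farthest from the central edge, so $\iota$ permutes them. An isometry which fixes them all fixes in turn the vertices of types $x$, $a$, $b$, $y$ and $z$, and is trivial. Since $G$ permutes them simply transitively, $\iota$ acts on $\Sigma$ as $\tau$ does. For all $c,c'\in H_1(\Sigma)$, we then have
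$$q(c,c')=q(\iota c,\iota c')=q(\tau c,\tau c')=\tau(q(c,c')).$$
So $\tau$ fixes $q_0-1$. This is impossible, as $q_0-1$ has odd valuation.
\end{proof}

The existence of a model over $\Q$ is \cite[Lemma 5.2]{dem}. We need a little more.

\begin{cor}\label{cor:descent}
The curve $C$ has a unique model over $\Q$. On this model, the elliptic point $P$ of order $32$ is rational, and $C_{\Q_2}\simeq\cC$.
\end{cor}

\begin{proof}
A Galois conjugate of the tower of Shimura curves attached to $D$ is the tower attached to the algebra with the same finite ramification and the conjugate split real place, with the same levels \cite{dn,ms}. Since $F/\Q$ is Galois and $G$ fixes $\gp$, that algebra is isomorphic to $D$ over an automorphism of $F$. So $C$ is isomorphic to each of its conjugates. The isomorphisms respect the orders of the elliptic points, which are the ramification indices in the tower. By Theorem~\ref{thm:aut} they are unique. They therefore form a descent datum, and it preserves $P$. Finally, a curve without automorphisms has no non-trivial twist.
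\end{proof}

\section{\bf The gonality}\label{sec:gon}

\subsection{The local bound}

\begin{thm}\label{thm:local}
Let $k/\Q_2$ be a finite extension with odd ramification index $e$. Then every non-constant $f\in k(C)$ has degree at least $16$.
\end{thm}

We identify $C_{\Q_2}$ with $\cC$, and use the notation of \S\ref{subsec:trees}. We need two lemmas.

\begin{lem}\label{lem:vertex}
Let $b\in\Sigma$ be a vertex of type $b$. Then $\phi(b)=[\lambda;r]$ with $r\in\frac1e\Z$, and $\phi$ is non-constant on each edge at $b$.
\end{lem}

\begin{proof}
The valuation $v_b$ on the function field over $kF$ has value group $\frac1e\Z$. Its residue field is the function field of a line over the residue field of $k$, and the three nodes are rational points of this line. Choose $\lambda\in kF$ with $r=v_b(f-\lambda)$ maximal, and $\lambda_1\in kF$ of valuation $r$. The reduction of $(f-\lambda)/\lambda_1$ is non-constant, so $f$ sends $b$ to $[\lambda;r]$. This reduction takes rational values at the nodes. So $f$ sends each edge at $b$, with non-zero slope, into a direction of $\cS$.
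\end{proof}

Let $t_0$ be the smallest disc containing $\phi(b)$ and $\phi(\sigma b)$. It is fixed by $G$, and it lies on the segment between these two points. So it lies in the image of the ring which joins the vertices of type $b$. By Lemma~\ref{lem:vertex}, for each vertex $b$ of that type,
\begin{equation}\label{eq:integral}
\dist(t_0,\phi(b))\in\tfrac1e\Z.
\end{equation}
Let $\cN\subset\cS$ be the closed ball of radius $2$ about $t_0$. Let $[\lambda;r]\in\cN$. The smallest disc containing it and $t_0$ is fixed by $\sigma$, so $v(\sigma\lambda-\lambda)\ge r-2$. Lemma~\ref{lem:ram} now gives
\begin{equation}\label{eq:ball}
v(\sigma^2\lambda-\lambda)\ge r,\qquad v(\tau\lambda-\lambda)\ge r+4.
\end{equation}
In particular, $\sigma^2$ fixes $\cN$ pointwise.

\begin{lem}\label{lem:slopes}
For $t\in\cN$, the slopes of $\psi_t$ on the edges of $\Sigma\cap\cY$ between levels $8$ and $11$ are even.
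\end{lem}

\begin{proof}
Suppose that $\psi_t$ has odd slope on some interval. After shrinking it, there is $\lambda\in kF$ such that $\phi(\xi)=[\lambda;v_\xi(f-\lambda)]\in\cN$ for all $\xi$ in the interval, and $v_\xi(f-\lambda)$ has odd slope there. Choose $\xi$ in its interior, of level $\rho\in(8,11)$, to which no zero or pole of $f-\lambda$ retracts. Put $r=v_\xi(f-\lambda)$.

The point $\xi$ has weight $1$, so $\Omega\to\Gamma\backslash\Omega$ is a local isomorphism at a lift of $\xi$ to $\cB$. Let $\mu\in F_\gp$ be a centre of this lift in the coordinate $u$, and put $s=u-\mu$. The lift is at distance $\rho-3$ from $\cT'$. So, by \eqref{eq:dist},
$$\tau s=s(1+\eta),\quad\text{where}\quad\eta=(\mu-\tau\mu)/s\quad\text{and}\quad v_\xi(\eta)=11-\rho\in(0,3).$$
Expand $f-\lambda=\sum c_ns^n$ near $\xi$, with $c_n\in kF$. Exactly one term has the least valuation $r$, and its index is odd. As $f$ is defined over $k$, we have
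$$\lambda-\tau\lambda=\sum_n(\tau c_n-c_n)s^n(1+\eta)^n+\sum_nc_ns^n\big((1+\eta)^n-1\big).$$
The first sum has valuation at least $r+8$, by Lemma~\ref{lem:ram}. In the second, $(1+\eta)^n-1$ has valuation at least $v_\xi(\eta)$, with equality for odd $n$. Hence $v(\lambda-\tau\lambda)=r+v_\xi(\eta)<r+3$. This contradicts \eqref{eq:ball}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Suppose that $\deg f\le15$. Let $\overline\Sigma=(\Sigma\cap\cQ^\circ)/\langle\sigma^2\rangle$. We give length $2$ to the images of the edges of $\cY$, and length $1$ to the images of the other edges of $\cQ$. By Proposition~\ref{prop:graph}, $\overline\Sigma$ is the graph on the right of Figure~\ref{fig}. It consists of a circle $\Delta$ through points $a,b,p$, the disjoint circle $\sigma\Delta$, two \emph{rungs} of length $3$ joining $b$ to $\sigma p$ and $p$ to $\sigma b$, and two tails of length $2$ at $a$ and $\sigma a$.

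Let $\bar\phi$ be $\phi$ followed by the retraction to $\cN$. Since $\sigma^2$ fixes $\cN$, the map $\bar\phi$ descends to $\overline\Sigma$. For $t\in\cN$, the function $\psi_t$ descends to a function $\bar\psi_t$ on $\overline\Sigma$. By Lemma~\ref{lem:slopes}, $\bar\psi_t$ still has integer slopes. Let $\xi\in\Sigma$ have image $\bar\xi\in\overline\Sigma$. If $\xi\in\cY$, then its $G$-orbit has $4$ points and $\partial\psi_t(\xi)=2\,\partial\bar\psi_t(\bar\xi)$. Otherwise its orbit has $8$ points and $\partial\psi_t(\xi)=\partial\bar\psi_t(\bar\xi)$. In both cases, \eqref{eq:slope} shows that the $G$-invariant divisor $E_{t_0}$ has degree at least $8\,\partial\bar\psi_t(\bar\xi)$ on this orbit. Call $\bar\xi$ \emph{active} if $\partial\bar\psi_t(\bar\xi)>0$ for some $t\in\cN$. As $\deg E_{t_0}\le15$, we obtain:
\begin{enumerate}
\item[$(*)$] The active points lie in a single $\sigma$-orbit, and $\partial\bar\psi_t\le1$ everywhere on $\overline\Sigma$ for all $t\in\cN$.
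\end{enumerate}

Let $\ell$ be the distance from $t_0$ to the subtree $\bar\phi(\Delta)$. If $\ell<2$, this subtree is not a point, by Lemma~\ref{lem:vertex}. We then choose $t_1\in\bar\phi(\Delta)$ other than the point nearest to $t_0$, and put $\psi=\bar\psi_{t_1}$. On the circle $\Delta$, the function $\psi$ is non-constant with minimum $\ell$. Let $\Delta_0\subset\Delta$ be the set where this minimum is attained. Then:
\begin{enumerate}
\item[$(**)$] The outgoing slopes of $\psi$ along $\Delta$ at the points of $\Delta_0$ are non-negative, and their total is at least $2$.
\end{enumerate}

Suppose first that $\ell=0$. Since $\psi\ge0$, the slopes at points of $\Delta_0$ in the directions which leave $\Delta$ are also non-negative. So the sum of $\partial\psi$ over $\Delta_0$ is at least $2$. This contradicts $(*)$, as a $\sigma$-orbit meets $\Delta$ at most once.

Suppose now that $\ell>0$. Then $t_0$ lies in neither $\bar\phi(\Delta)$ nor $\bar\phi(\sigma\Delta)$, so it lies in the image of the interior of each rung. On the rung at $b$, the first and last points of $\bar\phi^{-1}(t_0)$ are active. Since $\sigma$ interchanges the rungs, $(*)$ shows that they are the same point $\omega$, and that no point other than $\omega$ and $\sigma\omega$ is active. Let $\beta$ be the distance from $\omega$ to $b$ along the rung. The distance from $\sigma\omega$ to $p$ is then $3-\beta$.

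For each $t\in\cN$, the function $\bar\psi_t$ is concave from $\omega$ to $b$, with initial value $0$ and initial slope at most $1$. So $\bar\psi_t(b)\le\beta$, and $\bar\psi_t$ arrives at $b$ with slope at most $1$. If that slope is $1$, then $\bar\psi_t(b)=\beta$. The same holds at $p$, with $3-\beta$ in place of $\beta$. Taking $t=\bar\phi(b)$ and $t=\bar\phi(p)$, we get
\begin{equation}\label{eq:ell}
\ell\le\dist(t_0,\bar\phi(b))\le\beta,\qquad \ell\le3-\beta.
\end{equation}
So $\ell\le3/2$, and $(**)$ applies.

No point of $\Delta$ is active. So, at each point of $\Delta_0$, the sum of the outgoing slopes of $\psi$ along $\Delta$ is at most the slope with which $\psi$ arrives along the third edge, and is zero if there is no third edge. If $a\in\Delta_0$, the arriving slope at $a$ is not positive. Indeed, $\psi$ is concave and non-negative on the tail, so a positive slope would give $\psi(a)\ge2>\ell$. It now follows from $(**)$ that $b$ and $p$ both lie in $\Delta_0$, with arriving slope $1$. Hence $\ell=\beta=3-\beta$. By \eqref{eq:ell}, we have $\dist(t_0,\bar\phi(b))=3/2$. This contradicts \eqref{eq:integral}, since $e$ is odd.
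\end{proof}

\subsection{The gonality over number fields}

\begin{thm}\label{thm:Q}
Let $L$ be a number field in which some prime above $2$ has odd ramification index. Then $C$ has gonality $16$ over $L$.
\end{thm}

\begin{proof}
The lower bound is Theorem~\ref{thm:local}. Let $K_C$ be a canonical divisor over $\Q$. The divisor $K_C-14P$ has degree $16$, and $h^0(K_C-14P)\ge2$. This gives the upper bound.
\end{proof}

\subsection{The gonality over $\Qbar$}

\begin{thm}\label{thm:geom}
The gonality $d$ of $C$ over $\Qbar$ is at least $7$.
\end{thm}

\begin{proof}
Let $\Pi$ be a Sylow pro-$2$ subgroup of $\Gal(\Qbar/\Q)$. As $C$ has a rational point, a divisor class fixed by $\Pi$ contains a divisor defined over a field of odd degree. So, by Theorem~\ref{thm:Q}, $\Pi$ fixes no class of degree at most $15$ with $h^0\ge2$.

Suppose that $d\le6$. Let $L_1,\ldots,L_n$ be the $\Pi$-orbit of the class of a pencil of degree $d$. Then $n$ is a power of $2$. Since $\sum L_i$ is fixed, we have $n\ge4$.

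We claim that any two of these pencils generate $\Qbar(C)$. If not, they generate a subfield whose index is a divisor of $d$ other than $1$ and $d$. The index is not $2$, by Theorem~\ref{thm:aut}. So it is $3$, we have $d=6$, and the subfield has genus at most $1$. By the Castelnuovo-Severi inequality, a curve of genus $16$ has at most one such subfield. Twice the fibre through $P$ of the corresponding triple cover is then a rational divisor of degree $6$ which moves. This is impossible, and the claim follows. In particular $16\le(d-1)^2$, so $d\ge5$.

We now use an argument of Accola \cite{acc}. Let $2\le m\le\min(n,5)$. A general divisor of the pencil $L_m$ consists of $d$ distinct points, which are separated by each of the other pencils. So any $m$ of these points impose independent conditions on $L_1+\cdots+L_m$, and
$$h^0(L_1+\cdots+L_m)\ge h^0(L_1+\cdots+L_{m-1})+m.$$
Thus a sum of four distinct $L_i$ has $h^0\ge11$, and a sum of five has $h^0\ge16$. If $n=4$, the fixed class $K_C-\sum L_i$ has degree at most $10$, and $h^0\ge26-4d\ge2$ by Riemann-Roch. This is impossible. If $n\ge8$, every sum of five distinct $L_i$ has degree at most $30$ and $h^0\geq16$, so it is canonical. This gives $L_5=L_6$, a contradiction.
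\end{proof}

\section{\bf The $2$-torsion field of $J$ and points of low degree}\label{sec:torsion}

\subsection{The local field of $2$-torsion}

\begin{lem}\label{lem:localtorsion}
The group $\Gal(F_\gp(J[2])/F_\gp)$ is an elementary abelian $2$-group of order at least $2^9$.
\end{lem}

\begin{proof}
The field $F_\gp(J[2])$ is generated by the square roots of the periods. Let $q_0$ be as in Lemma~\ref{lem:periods}. The extension $\Q_2(\zeta)=F_\gp(\sqrt{-1})$ of $F_\gp$ has conductor $\gp^2$, and the residue field is $\F_2$. So $q_0$ is not a norm from it. By local class field theory, the norm of $q_0$ to $\Q_2$ is not a norm from $\Q_2(\sqrt{-1})$. It is congruent to $\pm1$ modulo $32$, hence to $-1$. So it is not a square in $F_\gp$.

Every non-zero ideal of $\F_2[G]$ contains the norm element. Hence the eight conjugates of $q_0$ are independent modulo squares. They are periods, and they are units. A period of odd valuation gives a ninth independent class.
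\end{proof}

\subsection{The global field of $2$-torsion}

\begin{thm}\label{thm:torsion}
We have $N\subset\Q(J[2])$ and $\Gal(\Q(J[2])/N)\simeq\mathfrak{sl}_2(\F_{16})^2$.
\end{thm}

\begin{proof}
By Proposition~\ref{prop:dem}(iii), we have $N\subset F(J[2])$. So the image of $\Gal(\Qbar/\Q(J[2]))$ in $F_{17}$ is a normal subgroup which meets $\Gal(N/F)=D_{17}$ trivially. Such a subgroup is trivial. Hence $F\subset N\subset\Q(J[2])$. Put $M=\Gal(\Q(J[2])/N)$, and let $\cD\subset\Gal(\Q(J[2])/F)$ be a decomposition group at $\gp$. The image of $\cD$ in $D_{17}$ has order $2$, since it is a $2$-group and $F(\sqrt{-2-\pi})/F$ is ramified at $\gp$. So, by Lemma~\ref{lem:localtorsion},
\begin{equation}\label{eq:DM}
\#(\cD\cap M)\ge2^8.
\end{equation}

Let $\gm$ be one of the two maximal ideals above $2$, and let $V=J[2]_\gm$. We have $\T_\gm/2\T_\gm\simeq\F_{16}[\epsilon]$, with $\epsilon^2=0$. As $\bar\rho_\gm$ is absolutely irreducible, the Galois representation attached to $\T_\gm\otimes\Q$ can be realised as $\rho_\gm:\Gal(\Qbar/F)\to\GL_2(\T_\gm)$, by \cite{car}. Its determinant is cyclotomic, and its image spans $\mathrm M_2(\T_\gm)$. By Morita equivalence, the $\gm$-adic Tate module of $J$ is $\rho_\gm\otimes_{\T_\gm}I$ for a lattice $I$ in $\T_\gm\otimes\Q$. The module $I/2I$ has dimension $2$ over $\F_{16}$, so there are two cases. If it is killed by $\epsilon$, then $M$ acts trivially on $V$. Otherwise $V$ is free of rank $2$ over $\F_{16}[\epsilon]$, and $M$ acts through $1+\epsilon\,\mathfrak{sl}_2(\F_{16})$.

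Consider the second case. Let $U=\Hom(H_1(\Sigma),\mu_2)_\gm\subset V$. The algebra $\T\otimes\Q$ acts faithfully on $H_1(\Sigma)\otimes\Q$, which is therefore free of rank one. So $U$ is a submodule of dimension $2$ over $\F_{16}$. The group $\cD$ acts trivially on $U$ and on $V/U$, but not on $\epsilon V\simeq\bar\rho_\gm$. Hence $U\neq\epsilon V$, and $U$ is generated by the first vector of a basis of $V$. In this basis, $\cD\cap M$ acts through $1+\epsilon\,\mathfrak n$, where $\mathfrak n$ is the line of strictly upper triangular matrices. This group has order $2^4$.

By \eqref{eq:DM}, both maximal ideals are in the second case, and
$$\mathfrak n\times\mathfrak n=\cD\cap M\subset M\subset\mathfrak{sl}_2(\F_{16})\times\mathfrak{sl}_2(\F_{16}).$$
The group $M$ is stable under conjugation by $D_{17}$. In each factor, $D_{17}$ permutes the $17$ lines of $\F_{16}^2$ transitively. So $M$ contains all the nilpotent matrices of each factor, and these span $\mathfrak{sl}_2(\F_{16})$.
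\end{proof}

\begin{rem}\rm
In the introduction of \cite{dem}, Demb\'el\'e asks for a curve over $\Q$, with good reduction away from $2$, whose Jacobian has $2$-torsion field $N$. By Theorem~\ref{thm:torsion}, the curve $C$ does not answer this question.
\end{rem}

\subsection{Points of low degree}

\begin{thm}\label{thm:points}
The curve $C$ has finitely many closed points of degree at most $15$, and infinitely many of degree $16$.
\end{thm}

\begin{proof}
The second assertion follows from Theorem~\ref{thm:Q} and Hilbert's irreducibility theorem. Suppose that there are infinitely many points of some degree $d\le15$. By Theorem~\ref{thm:Q}, they give distinct rational points of the variety $W_d$ of effective divisor classes of degree $d$. By Faltings' theorem on subvarieties of abelian varieties, $W_d$ contains a translate of a non-zero abelian subvariety $A\subset J$ defined over $\Q$ (see \cite[Theorem 4.2]{belov}). Debarre and Fahlaoui \cite[Proposition 3.3]{df} show that, when $d$ is less than the genus, an abelian variety in $W_d$ has dimension at most $d/2$. So $\dim A\le7$.

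On the other hand, the $2$-group $\Gal(\Q(J[2])/N)$ has non-zero invariants in $A[2]$. They form a representation of $F_{17}$ in which $\Z/17\Z$ fixes no non-zero vector, because it fixes none in either $\bar\rho_\gm$. The group $F_{17}$ permutes the $16$ non-trivial characters of $\Z/17\Z$ transitively. So this representation has dimension at least $16$, and $\dim A\ge8$. This is a contradiction.
\end{proof}

\end{document}
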